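\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newenvironment{proof}{\noindent\emph{Proof.}}{\hfill$\Box$\par\medskip}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Scal}{\mathcal{S}}
\DeclareMathOperator{\dist}{dist}

\title{Entropy of meromorphic maps and gluing of plurisubharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\emph{Abstract.}
De Th\'elin and Vigny found a criterion under which a natural limit measure of
a meromorphic self-map of a compact K\"ahler manifold has entropy at least the
logarithm of a dynamical degree. We give a short proof of their theorem.
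Yomdin's theory is replaced by a gluing of plurisubharmonic functions along an
orbit, followed by one application of the Chern--Levine--Nirenberg inequality.
The resulting bound for dynamical balls is uniform, however close the orbit
comes to the indeterminacy set.

\medskip
\noindent\textbf{MSC: 37Fxx, 32H04, 32U05, 37A35}\\
\textbf{Keywords: meromorphic maps, entropy, dynamical degrees,
plurisubharmonic functions.}

\section{Introduction}

A basic problem in complex dynamics is to attach to a map an invariant measure
that carries all of its entropy. For a dominant meromorphic self-map of a
compact K\"ahler manifold, the entropy is at most the logarithm of the largest
dynamical degree. This is due to Gromov \cite{G2} for holomorphic maps and to
Dinh and Sibony \cite{DS1,DS2} in general.

Lower bounds have been obtained by other means. For holomorphic maps they come
from Yomdin's theorem \cite{Y,G1}, which rests on parametrizations of
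semi-algebraic sets. Bedford and Smillie \cite{BS} combined that theorem with
Misiurewicz's proof of the variational principle \cite{Mi} to compute the
entropy of the equilibrium measure of a H\'enon map. When there are
indeterminacy points, the upper bound need not be attained (see \cite{Gu}), so
some hypothesis is necessary. The main theorem of the memoir of de Th\'elin and
Vigny \cite{DV} supplies one. Let us recall it.

\medskip
Consider a connected compact K\"ahler manifold $(X,\omega)$ of dimension $k$
and a dominant meromorphic map $f$ from $X$ to itself, with indeterminacy set
$I$. Fix $0\le l\le k$ and put
$$\lambda_l(f^n):=\int_X (f^n)^*\omega^l\wedge\omega^{k-l},\qquad
d_l:=\lim_{n\to\infty}\lambda_l(f^n)^{1/n}.$$
The limit $d_l$ exists \cite{DS1,DS2} and is the $l$-th \emph{dynamical degree}.
The form $(f^n)^*\omega^l$ has $L^1$ coefficients, so we obtain probability
measures
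$$\nu_n:=\frac{(f^n)^*\omega^l\wedge\omega^{k-l}}{\lambda_l(f^n)},\qquad
\mu_n:=\frac1n\sum_{j=0}^{n-1}f^j_*\nu_n .$$
Let $d$ be a Riemannian distance on $X$, scaled so that the diameter is less
than $1$, with the convention $d(x,\varnothing)=1$. The hypothesis is that a
subsequence $(\mu_{\psi(n)})$ converges weakly to a measure $\mu$ and that
\begin{equation}\tag{H}
\lim_{n\to\infty}\int\log d(x,I)\,d\mu_{\psi(n)}(x)
=\int\log d(x,I)\,d\mu(x)>-\infty .
\end{equation}

\begin{Theorem}[de Th\'elin--Vigny {\cite[Theorem 1]{DV}}]\label{main}
Under {\rm (H)}, the measure $\mu$ is invariant and $h_\mu(f)\ge\log d_l$.
\end{Theorem}

If $d_l$ is the largest dynamical degree, $\mu$ therefore has maximal entropy.
For a holomorphic map, every cluster value of $(\mu_n)$ satisfies (H). The
second part of \cite{DV}, which we do not revisit, constructs an equilibrium
measure for a generic family of birational maps of $\mathbb{P}^k$ and verifies
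(H) for it. Theorem \ref{main} then gives its entropy, and its hyperbolicity
follows from \cite{DT1}. See \cite{V} for generic rational maps, and \cite{LZ}
for recent uniqueness results on such measures.

As noted in \cite{DV}, the theorem extends to Hermitian $\omega$ if $d_l$ is
replaced by $\limsup_n\lambda_l(f^{\psi(n)})^{1/\psi(n)}$. Our proof covers this
version, since it never uses $d\omega=0$.

\medskip
The proof in \cite{DV} has two long steps. The first is a quantitative form of
Yomdin's theorem. It is applied to a high iterate of $f$, on slices of dynamical
balls whose centers have orbits that stay away from $I$ on average. The second
carries Misiurewicz's argument over to countable partitions, after conditioning
$\nu_n$ on these centers. The related volume estimates in \cite[\S4.5]{DS3},
\cite{DT2} and \cite[\S2.2]{DGV} also rely on Yomdin's theory, and we know of no
earlier proof of Theorem \ref{main} that avoids it.

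We keep this two-step plan and shorten both steps. The main observation is the
following. Pull back a bounded plurisubharmonic (psh) function by a holomorphic
map defined on a ball of radius $r<1$. Its restriction to the ball of radius
$r^A$, $A>1$, extends to a psh function on the unit ball, and the bound is only
multiplied by $A/(A-1)$. This factor is close to $1$ for large $A$ and
\emph{does not depend on $r$}. We can thus repeat the operation along any orbit,
and passages near $I$ cost nothing extra. No reparametrization, slicing, change
of iterate or selection of orbits is needed. In the second step, we collect
everything that happens near $I$ in one partition of small entropy, so that we
pass to the limit only for a finite partition.

The dynamical balls of variable radius and the cutting of level shells into
small pieces are ideas of Ma\~n\'e \cite{Ma}, already used in \cite{DV}. Gluing
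psh functions by a maximum is a standard device (see \cite[\S2.9]{K}); our
contribution is its use along orbits in place of Yomdin's theorem. Apart from
textbook facts on entropy \cite{W}, weak convergence and psh functions, the proof
quotes only \L ojasiewicz's inequality.

\section{Meromorphic maps and limit measures}

From now on (H) is assumed, and $n$ tends to infinity along the subsequence
$\psi$.

We give $f$ an arbitrary constant value on $I$. It becomes a Borel map $X\to X$,
holomorphic outside $I$. Let $\Omega$ be the set of points whose forward orbit
never meets $I$. Since $f$ is dominant, $X\setminus\Omega$ has zero volume, so
$\nu_n(\Omega)=1$. By (H) we have $\mu(I)=0$. The value chosen on $I$ thus
affects neither $\mu_n$ nor the conclusion of the theorem.

Partitions are Borel and at most countable. For a partition $\Scal$ and a
probability measure $m$, write
$$H_m(\Scal):=-\sum_{S\in\Scal}m(S)\log m(S),\qquad
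\Scal^q:=\bigvee_{j=0}^{q-1}f^{-j}\Scal .$$
The quantity $H_m(\Scal)$ is concave in $m$, increases under refinement and is
subadditive under joins. For invariant $m$, the entropy $h_m(f)$ is the supremum
of $\lim_q\frac1qH_m(\Scal^q)$ over finite partitions $\Scal$.

\begin{lemma}\label{limit}
The measure $\mu$ is invariant. If $\Qcal$ is a finite partition whose atoms
have $\mu$-null boundaries, then $H_{\mu_n}(\Qcal^q)\to H_\mu(\Qcal^q)$ for
every $q\ge1$.
\end{lemma}

\begin{proof}
Weak convergence gives $\int\chi\,d\mu_n\to\int\chi\,d\mu$ for every bounded
Borel function $\chi$ that is continuous at $\mu$-almost every point. As
$\mu(I)=0$, this applies to $\chi\circ f$ with $\chi$ continuous, so
$f_*\mu_n\to f_*\mu$. But $f_*\mu_n-\mu_n=(f^n_*\nu_n-\nu_n)/n\to0$. Hence
$f_*\mu=\mu$.

By invariance, the orbit of $\mu$-almost every point avoids $I$ and the
boundaries of the atoms of $\Qcal$. The indicator functions of the finitely many
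atoms of $\Qcal^q$ are continuous at such a point. This gives the second
assertion.
\end{proof}

Let $\Bb_r$ be the open ball of center $0$ and radius $r$ in $\Cc^k$, and put
$\Bb:=\Bb_1$ and $\beta:=dd^c|z|^2$. Translating the charts of a suitable finite
atlas, we get for each $x\in X$ a holomorphic chart $\tau_x:\Bb\to X$ with
$\tau_x(0)=x$, and a constant $C_0\ge1$ independent of $x$, such that the sets
$U(x,r):=\tau_x(\Bb_r)$ satisfy
\begin{equation}\label{charts}
B(x,r/C_0)\subset U(x,r)\subset B(x,C_0r)\quad(0<r\le1),
\qquad\text{and}\qquad \tau_x^*\omega\le C_0\beta .
\end{equation}
Here $B(x,r)$ is the open ball for the distance $d$.

We need a radius on which $f$ can be read in these charts. The next lemma plays
the role that the derivative estimate of Dinh and Dupont \cite[Lemma 2.1]{DD}
has in \cite{DV}. We deduce it from \L ojasiewicz's inequality
\cite[Chapter IV, \S7]{L}: if $Y$ and $Z$ are intersecting analytic subsets of a
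compact complex manifold, there are $K,a\ge1$ such that
$$\dist(\zeta,Y\cap Z)^a\le K\dist(\zeta,Z)\qquad\text{for all }\zeta\in Y.$$

\begin{lemma}\label{radius}
There is $p\ge1$ such that, with $\rho(x):=(d(x,I)/2)^p$, we have for all
$x\notin I$:
$$U(x,\rho(x))\cap I=\varnothing\qquad\text{and}\qquad
f\big(U(x,\rho(x))\big)\subset U(f(x),1).$$
\end{lemma}

\begin{proof}
Let $\Gamma\subset X^2$ be the graph of the meromorphic map $f$. In $X^4$, with
the sum of the four distances, take $Y=\Gamma\times\Gamma$ and
$Z=\{(x,x',y,y'):x=y\}$. For $x,y\notin I$, the point $\zeta=(x,f(x),y,f(y))$
lies in $Y$, and $\dist(\zeta,Z)\le d(x,y)$. Every point $(w,w',w,w'')$ of
$Y\cap Z$ satisfies $w\in I$ or $w'=w''$. Therefore
\begin{equation}\label{loj}
\min\{d(x,I),\,d(f(x),f(y))\}^a\le\dist(\zeta,Y\cap Z)^a\le K\,d(x,y).
\end{equation}
Choose $p$ so large that $KC_0\delta^p\le(\delta/C_0)^a$ for all
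$0<\delta\le1/2$. Let $\delta=d(x,I)/2$ and $y\in U(x,\delta^p)$. Then
$d(x,y)<C_0\delta^p\le\delta$, so $y\notin I$. The minimum in (\ref{loj}) is at
most $\delta/C_0$, which is smaller than $d(x,I)$. Thus
$d(f(x),f(y))\le\delta/C_0<1/C_0$, and we conclude by (\ref{charts}).
\end{proof}

\section{Gluing of plurisubharmonic functions}

This section contains the two facts that replace Yomdin's theorem. The first is
the Chern--Levine--Nirenberg inequality \cite{CLN}. We recall its proof in the
form that we need.

\begin{lemma}\label{cln}
Let $u:\Bb\to[0,M]$ be psh, and smooth on an open set $W\subset\Bb_{1/2}$. Then
$$\int_W(dd^cu)^l\wedge\beta^{k-l}\le C_1M^l,$$
where $C_1$ depends only on $k$.
\end{lemma}

\begin{proof}
By convolution and Fatou's lemma, it is enough to treat a smooth psh function
$u$ with values in $[0,M]$, defined near $\overline{\Bb}_{3/4}$. For
$r<r'\le3/4$, take a cut-off function $\chi\ge0$ supported in $\Bb_{r'}$ and
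equal to $1$ on $\Bb_r$, and $C_\chi>0$ with $dd^c\chi\le C_\chi\beta$. For
$1\le j\le l$, Stokes' formula gives
\begin{align*}
\int_{\Bb_r}(dd^cu)^j\wedge\beta^{k-j}
&\le\int u\,dd^c\chi\wedge(dd^cu)^{j-1}\wedge\beta^{k-j}\\
&\le C_\chi M\int_{\Bb_{r'}}(dd^cu)^{j-1}\wedge\beta^{k-j+1}.
\end{align*}
Apply this $l$ times, with fixed radii increasing from $1/2$ to $3/4$.
\end{proof}

The second is the observation made in the introduction. We fix $A>1$, which
will tend to infinity at the very end, and we put
$$\kappa:=\frac{A}{A-1}.$$

\begin{lemma}\label{glue}
Let $0<r<1$, let $g:\Bb_r\to\Bb$ be holomorphic and let $u:\Bb\to[0,M]$ be psh.
There is a psh function $\widetilde u:\Bb\to[0,\kappa M]$ equal to $u\circ g$ on
$\Bb_{r^A}$.
\end{lemma}

\begin{proof}
The function
$$v(z):=\frac{M}{A-1}\left(A+\frac{\log|z|}{\log(1/r)}\right)$$
is psh and nondecreasing in $|z|$. It takes the values $0$, $M$ and $\kappa M$
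on the spheres of radii $r^A$, $r$ and $1$. Set
$$\widetilde u:=\max(u\circ g,v)\ \text{ on }\Bb_r,\qquad
\widetilde u:=v\ \text{ on }\Bb\setminus\Bb_r .$$
Then $0\le\widetilde u\le\kappa M$, and $\widetilde u=u\circ g$ on $\Bb_{r^A}$.
The function $\widetilde u$ is psh off the sphere $\{|z|=r\}$. We have
$v\le\widetilde u\le\max(M,v)$ everywhere, with equalities on that sphere. At a
point of the sphere, $\widetilde u$ is thus continuous, and it inherits from $v$
the sub-mean value inequality on complex lines. So $\widetilde u$ is psh on
$\Bb$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first show that every dynamical ball has small $\nu_n$-measure. Then we
choose a partition whose iterated atoms lie in such balls, and we turn this
estimate into entropy.

\subsection{Upper bound for the measure of dynamical balls}

For $x\in\Omega$, write $x_j:=f^j(x)$ and define
$$B_n(x):=\big\{y\in X:\ f^j(y)\in U\big(x_j,\rho(x_j)^A\big)
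\text{ for }0\le j<n\big\}.$$
By Lemma \ref{radius}, this set is open, and $f^n$ maps it holomorphically into
$U(x_n,1)$.

\begin{proposition}\label{ball}
Put $C:=C_0^kC_1$. For all $x\in\Omega$ and $n\ge1$,
$$\nu_n(B_n(x))\le\frac{C\,\kappa^{nl}}{\lambda_l(f^n)} .$$
\end{proposition}

\begin{proof}
By Lemma \ref{radius}, the map
$g_j:=\tau_{x_{j+1}}^{-1}\circ f\circ\tau_{x_j}$ is holomorphic from
$\Bb_{\rho(x_j)}$ to $\Bb$. Start with $u_n(z):=|z|^2$, and apply Lemma
\ref{glue} successively for $j=n-1,\dots,0$. We get psh functions
$$u_j:\Bb\to[0,\kappa^{n-j}]\qquad\text{with}\qquad
u_j=u_{j+1}\circ g_j\ \text{ on }\Bb_{\rho(x_j)^A}.$$
On the open set $W:=\tau_x^{-1}(B_n(x))\subset\Bb_{1/2}$, these identities give
$u_0=|G|^2$, where
$$G:=g_{n-1}\circ\dots\circ g_0=\tau_{x_n}^{-1}\circ f^n\circ\tau_x .$$
So $u_0$ is smooth on $W$, and $dd^cu_0=G^*\beta$ there. By (\ref{charts}) and
Lemma \ref{cln},
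$$\int_{B_n(x)}(f^n)^*\omega^l\wedge\omega^{k-l}
\le C_0^k\int_W(dd^cu_0)^l\wedge\beta^{k-l}\le C_0^kC_1\kappa^{nl}.$$
It remains to divide by $\lambda_l(f^n)$.
\end{proof}

\subsection{Lower bound for the entropy}

\subsubsection{Choice of the partitions}

This is the only place where (H) is used beyond the equality $\mu(I)=0$.

\begin{proposition}\label{partitions}
Let $\varepsilon>0$. There are a finite partition $\Qcal$ whose atoms have
$\mu$-null boundaries, and a countable partition $\Rcal$, such that:
\begin{enumerate}
\item for $x\notin I$, the atom of $\Qcal\vee\Rcal$ containing $x$ lies in
$U(x,\rho(x)^A)$;
\item $\limsup_nH_{\mu_n}(\Rcal)\le\varepsilon$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\varphi:=-\log(\rho^A/C_0)$. This function is continuous from $X$ to
$[0,+\infty]$, and it differs from $-Ap\log d(\cdot,I)$ by a constant. So (H)
reads
\begin{equation}\label{Hphi}
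\int\varphi\,d\mu_n\longrightarrow\int\varphi\,d\mu<+\infty .
\end{equation}
Since $X$ is a compact manifold, there is $b>0$ such that, for every integer
$s\ge1$, it can be cut into at most $e^{bs}$ Borel sets of diameter at most
$e^{-s-1}$.

Fix an integer $t\ge1$. For each $s\ge t$, cut the shell $\{s\le\varphi<s+1\}$
into at most $e^{bs}$ pieces of diameter at most $e^{-s-1}$. Let $\Rcal$ consist
of all these pieces and of the remaining set $R_0:=\{\varphi<t\}\cup I$. Let
$\Qcal$ be the partition generated by a finite cover of $X$ by balls of diameter
at most $e^{-t}$ with $\mu$-null boundaries. For $x\notin I$, the atom of
$\Qcal\vee\Rcal$ containing $x$ has diameter less than
$e^{-\varphi(x)}=\rho(x)^A/C_0$: use $\Qcal$ if $\varphi(x)<t$, and $\Rcal$
otherwise. With (\ref{charts}), this proves the first point.

For the second point, put $w(R_0):=0$, and $w(R):=(b+1)s$ if $R$ is a piece of
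the shell of index $s$. The inequality $\log y\le y-1$, with $y=e^{-w}/\alpha$,
gives $-\alpha\log\alpha\le\alpha w+e^{-w}-\alpha$ for $\alpha>0$, and this also
holds for $\alpha=0$. Summing over $R\in\Rcal$ with $\alpha=\mu_n(R)$, we get
\begin{align*}
H_{\mu_n}(\Rcal)&\le\sum_R\mu_n(R)\,w(R)+\sum_{R\ne R_0}e^{-w(R)}\\
&\le(b+1)\int_{\{\varphi\ge t\}}\varphi\,d\mu_n+\sum_{s\ge t}e^{-s}.
\end{align*}
The function $\varphi\mathbf{1}_{\{\varphi<t\}}$ is bounded and lower
semicontinuous, so
$\liminf_n\int_{\{\varphi<t\}}\varphi\,d\mu_n\ge\int_{\{\varphi<t\}}\varphi\,d\mu$.
Subtracting this from (\ref{Hphi}), we obtain
$$\limsup_nH_{\mu_n}(\Rcal)
\le(b+1)\int_{\{\varphi\ge t\}}\varphi\,d\mu+\sum_{s\ge t}e^{-s}.$$
As $\varphi\in L^1(\mu)$, the right-hand side is less than $\varepsilon$ for
large $t$.
\end{proof}

\subsubsection{End of the proof}

The invariance of $\mu$ was shown in Lemma \ref{limit}. Fix $\varepsilon>0$,
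take $\Qcal$ and $\Rcal$ as above, and put $\Pcal:=\Qcal\vee\Rcal$. An atom of
$\Pcal^n$ of positive $\nu_n$-measure contains a point $x\in\Omega$. It then
lies in $B_n(x)$, by the first point of Proposition \ref{partitions}. So
Proposition \ref{ball} bounds the measure of every atom, and
\begin{equation}\label{below}
H_{\nu_n}(\Pcal^n)\ge\log\lambda_l(f^n)-nl\log\kappa-\log C .
\end{equation}

We bound the left-hand side from above as Misiurewicz does in \cite{Mi}. By
concavity, every partition $\Scal$ satisfies
\begin{equation}\label{concave}
\sum_{j=0}^{n-1}H_{\nu_n}(f^{-j}\Scal)
=\sum_{j=0}^{n-1}H_{f^j_*\nu_n}(\Scal)\le nH_{\mu_n}(\Scal).
\end{equation}
Fix $q\ge1$ and let $n\ge q$. By (\ref{concave}) with $\Scal=\Qcal^q$, one of
the $q$ residue classes modulo $q$ in $\{0,\dots,n-1\}$, say $J$, satisfies
$$\sum_{j\in J}H_{\nu_n}(f^{-j}\Qcal^q)\le\frac nqH_{\mu_n}(\Qcal^q).$$
The intervals $[j,j+q-1]$ with $j\in J$ cover all but fewer than $q$ elements of
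$\{0,\dots,n-1\}$. Subadditivity, together with (\ref{concave}) for
$\Scal=\Rcal$, now gives
\begin{equation}\label{above}
\begin{split}
H_{\nu_n}(\Pcal^n)&\le H_{\nu_n}(\Qcal^n)+H_{\nu_n}(\Rcal^n)\\
&\le q\log\#\Qcal+\frac nqH_{\mu_n}(\Qcal^q)+nH_{\mu_n}(\Rcal).
\end{split}
\end{equation}

Combine (\ref{below}) and (\ref{above}), divide by $n$, and let $n$ tend to
infinity along $\psi$. By Lemma \ref{limit} and the second point of Proposition
\ref{partitions},
$$\log d_l=\limsup_n\frac1n\log\lambda_l(f^n)
\le\frac1qH_\mu(\Qcal^q)+\varepsilon+l\log\kappa .$$
Letting $q\to\infty$, we find
$$\log d_l\le h_\mu(f)+\varepsilon+l\log\frac{A}{A-1}.$$
Since $\varepsilon>0$ and $A>1$ are arbitrary, Theorem \ref{main} follows.
\hfill$\Box$

\end{document}
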